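\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ef}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Blow-up at the Quarter-Logarithmic Swirl Threshold for the Axis-symmetric Navier-Stokes Equations with a Relaxed Biot-Savart Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An axis-symmetric Navier-Stokes flow is known to be regular if its circulation satisfies $|rv_\theta|\le c|\ln r|^{-1/4}$ near the axis, with $c$ small. We prove that the exponent $1/4$ is a barrier. Keep the equations for $rv_\theta$ and $\omega_\theta/r$ unchanged, keep the energy class, and replace the Biot-Savart law by the time-integrated $L^2$ inequalities that it implies. Then there are solutions with smooth compactly supported data and arbitrarily small circulation which satisfy $|rv_\theta|\le C|\ln r|^{-1/4}$ and blow up in finite time. So no argument based only on these properties can lower the exponent, allow every constant at the endpoint, or prove regularity for circulation below an absolute constant. The examples are not Navier-Stokes solutions.
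\end{abstract}

\section{Introduction}

Let $v=v_re_r+v_\theta e_\theta+v_ze_z$ be an axis-symmetric solution in $\R^3$ of the Navier-Stokes equations
\[
\p_tv+(v\cdot\nabla)v+\nabla p=\Delta v,\qquad \nabla\cdot v=0 .
\]
Put $\omega=\nabla\times v$, $\G=rv_\theta$, $\Om=\omega_\theta/r$ and $b=v_re_r+v_ze_z$. Then
\begin{align}
\p_t\G+b\cdot\nabla\G&=\Delta_*\G, & \Delta_*&=\Delta-\tfrac2r\p_r,\label{G}\\
\p_t\Om+b\cdot\nabla\Om&=\Delta_5\Om+r^{-4}\p_z(\G^2), & \Delta_5&=\Delta+\tfrac2r\p_r.\label{O}
\end{align}
The system is closed by the Biot-Savart law
\begin{equation}\label{BS}
\Om_b=\Om,\qquad\text{where}\quad \Om_b:=r^{-1}(\p_zb_r-\p_rb_z).
\end{equation}

Pan \cite{Pan} proved regularity when $|b|\le r^{-1}(\ln|\ln \frac r3|)^{\alpha}$ near the axis, with $\alpha$ small. He first derived from \eqref{G} a modulus of continuity
\begin{equation}\label{mod}
|\G|\le C|\ln r|^{-k}
\end{equation}
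for some small $k>0$, and then used the bound on $b$ a second time. A central question is whether \eqref{mod} alone gives regularity for every $k>0$, or even whether $|\G|\le\ve_0$ does, with an absolute $\ve_0$. Lei-Zhang \cite{LZ} reached $k=2$, Wei \cite{Wei} $k=3/2$ and Palasek \cite{Pal} $k=5/4$. The best result is due to Li-Liu-Zhang \cite{LLZ}: every $k>1/4$ suffices, and so does $k=1/4$ with a small constant.

We do not settle this question for the Navier-Stokes equations. We show that the answer is negative, starting exactly at $k=1/4$, once \eqref{BS} is weakened to inequalities between the norms in which these estimates are closed.

By a \emph{drift} we mean a smooth, axis-symmetric, divergence-free field $b=b_re_r+b_ze_z$ with compact support in space. Write $\|\cdot\|$ for the norm of $L^2(\R^3)$ and, as in \cite{LLZ},
\[
E(f;t)=\sup_{s\le t}\|f(s)\|^2+\int_0^t\Big(\|\nabla f\|^2+\int_\R f^2|_{r=0}\,dz\Big)ds .
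\]

\begin{definition}
A relaxed solution on $[0,T)$ is a pair of smooth axis-symmetric divergence-free fields $v$ and $b=b_re_r+b_ze_z$, both in $L^\infty(0,T;L^2)\cap L^2(0,T;\dot H^1)$, such that $\G=rv_\theta$ and $\Om=\omega_\theta/r$ solve \eqref{G}, \eqref{O}, and for all $t<T$
\begin{equation}\label{rel}
E(\Om_b;t)\le E(\Om;t),\qquad \int_0^t\|\p_z\Om_b\|^2ds\le\int_0^t\|\p_z\Om\|^2ds .
\end{equation}
\end{definition}

Here $b$ is no longer required to be the meridional part of $v$. In terms of the velocity, \eqref{G} and \eqref{O} read $\p_tv+\omega\times(b+v_\theta e_\theta)+\nabla P=\Delta v$. Every smooth axis-symmetric Navier-Stokes solution from rapidly decaying data is a relaxed solution, with equality in \eqref{rel}. Without swirl, $E(\Om;t)$ stays bounded for every relaxed solution. With swirl we have the following.

\begin{theorem}\label{t1}
There is an absolute constant $C$ with the following property. For any $\ve_0>0$, $\gamma\in(0,1]$ and $\mu\in(0,\frac1{10}]$ there are $T<\infty$ and a relaxed solution on $[0,T)$, with $v(0)\in C_c^\infty(\R^3)$, such that
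\begin{gather}
0\le\G\le\ve_0,\qquad \G\le C(\gamma\mu)^{-1/4}|\ln r|^{-1/4}\quad\text{for } r\le\tfrac12,\label{a1}\\
E(\Om_b;t)\le\gamma\int_0^t\|\p_z\Om\|^2ds\quad\text{for all }t<T,\label{a2}\\
|b(x,t)|\le|x|^{-1-\mu},\label{a3}
\end{gather}
and
\[
\limsup_{t\to T}\|\Om(t)\|=\limsup_{t\to T}\|v(t)\|_{L^\infty}=\infty .
\]
\end{theorem}

The letters $c,C$ stand for positive absolute constants unless we say otherwise.

\begin{remark}
Inequality \eqref{a2} is stronger than \eqref{rel}. Relaxed solutions obey the maximum principle for $\G$ and the usual equation for $\omega_r/r$, with $b_r/r$ in place of $v_r/r$. Moreover $\|\nabla(b_r/r)\|\le C\|\Om_b\|$, and both $\|\nabla^2(b_r/r)\|$ and $\sup_r\|\nabla(b_r/r)(r,\cdot)\|_{L^2_z}$ are at most $C\|\p_z\Om_b\|$, see \cite[Lemma 2.1]{LLZ}. So the standard bounds for these quantities in terms of $\Om$ survive, in $L^\infty_t$ and $L^2_t$ respectively. The $L^2_t$ trace bound is the one used in \cite[Lemma 3.1]{LLZ}, where the logarithm is lost.
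\end{remark}

\begin{remark}
What a relaxed solution lacks is any relation between $\Om_b$ and $\Om$ at a fixed time or point. In particular the vorticity of the drift is not itself carried by the flow. By Theorem \ref{t1}, a proof that reaches some $k<1/4$ has to use a property of this kind, or some other property that is not in our definition.
\end{remark}

Under the scaling $v\mapsto\lambda v(\lambda x,\lambda^2t)$ the size of $\G$ is unchanged, while $E$ and $\int\|\p_z\Om\|^2dt$ are multiplied by $\lambda^3$. So \eqref{a2} is scale invariant, and blow-up requires a mechanism that returns more dissipation of $\Om$ than the drift uses. We measure the latter by
\[
\cD(b)=\int\Big(\|\nabla\Om_b\|^2+\int_\R\Om_b^2|_{r=0}\,dz\Big)dt .
\]
The next theorem provides the mechanism. A circulation of size $\ve$, spread over $\ln R$ radial scales, gives a gain of order $\ve^4\ln R$.

\begin{theorem}\label{t2}
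Let $R$ be large and $\sigma_0\ge R^{100}$. There is a drift $b$, supported in $\{|x|\le8\sigma_0\}\times(0,\sigma_0)$, such that
\begin{equation}\label{cost}
|\nabla b|+\|\Om_b(t)\|^2\le R^{100},\qquad \cD(b)\le CR,
\end{equation}
and the following holds. Let $(\ln R)^{-1}\le\ve\le1$, and let $f$ be $2\pi$-periodic with
\begin{equation}\label{f}
\frac\ve{10}\le f\le\ve,\qquad\Big|\frac1{2\pi}\int_0^{2\pi}f(s)e^{-is}ds\Big|\ge\frac\ve{25},\qquad\|f\|_{C^2}\le R^3 .
\end{equation}
Let $\G,\Om$ be smooth solutions of \eqref{G}, \eqref{O}, with $0\le\G\le1$, $\G|_{r=0}=0$ and
\begin{equation}\label{pat}
|\G(r,z,0)-f(Rr/\sigma_0)|\le R^{-1/2}\quad\text{for }R^{-1/2}\sigma_0\le r\le\sigma_0,\ |z|\le2\sigma_0 .
\end{equation}
Then, whatever the initial value of $\Om$,
\begin{equation}\label{gain}
\int_0^{\sigma_0}\|\p_z\Om\|^2dt\ge c\,\ve^4R\ln R,\qquad\sup_{t\le\sigma_0}\|\Om(t)\|^2\ge c\,\ve^4R .
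\end{equation}
\end{theorem}

The idea is as follows. Suppose that $\G$ oscillates in $r$ with period $2\pi$ and does not depend on $z$. One weak axial wave displaces the oscillations at all radii at once, at a cost that does not depend on the number of radial scales. The resulting perturbation is finely tilted, and would soon be destroyed by viscosity. An axial shear removes the tilt, as in the Orr mechanism \cite{Orr}, and moves the dyadic shells to different heights. The shear is almost free if the fluid is first flattened by a very large linear strain. Each shell then produces its own share of dissipation. The use of a linear strain to change the aspect ratio of a vortex goes back to Lundgren \cite{Lun}, and the invariance of (radius)$^2\times$(axial length) under such a strain plays a central role in \cite{LLZ}.

Let us mention some related work. Regularity without swirl is due to Ladyzhenskaya \cite{Lad} and Ukhovskii-Yudovich \cite{UY}. The critical bound $|v|\le C/r$ was treated by Chen-Strain-Tsai-Yau \cite{CSTY} and Koch-Nadirashvili-Seregin-\v Sver\'ak \cite{KNSS}. Further slightly supercritical conditions are in \cite{Ser,CTZ}. Chen-Fang-Zhang \cite{CFZ} showed that H\"older decay of $\G$ suffices, and Y. Zhang \cite{YZ} gives a radially averaged criterion. Loss of continuity under supercritical divergence-free drifts was studied in \cite{SVZ,Wu}; there the drift is not constrained by the solution. The idea of testing a method by a counterexample to a relaxed system comes from Scheffer \cite{Sch} and Tao \cite{Tao}.

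Section 2 contains three elementary estimates. Theorem \ref{t2} is proved in Section 3 and Theorem \ref{t1} in Section 4.

\section{Comparison Estimates}

Put $\cL=\p_t+b\cdot\nabla-\Delta_*$, $U=b_r/r$ and $F=\G/r^2$. The operator $\Delta_5$ is the Laplacian of $\R^4\times\R$ acting on functions of $(r,z)$, and
\begin{equation}\label{F}
\p_tF+b\cdot\nabla F=\Delta_5F-2UF .
\end{equation}
For a given drift, \eqref{F} and \eqref{O} are linear parabolic equations in $\R^5$ with smooth coefficients. Smooth compactly supported data therefore give smooth rapidly decaying solutions, and these determine $v$. In this section $\G$ solves \eqref{G}, vanishes on the axis, and satisfies $0\le\G\le1$.

We describe a drift by its stream function, $b_r=-\p_z\psi/r$, $b_z=\p_r\psi/r$. We use three flows:
\begin{itemize}
\item the \emph{strain} $\psi=\kappa r^2z/2$, whose flow maps are $(r,z)\mapsto(\lambda^{1/2}r,z/\lambda)$; we call $\lambda$ the factor;
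\item the \emph{axial shear} $\psi=\psi(r)$, which adds a function of $r$ to $z$;
\item the \emph{radial shear} $\psi=\psi(z)$, used only off the axis, which adds a function of $z$ to $r^2/2$.
\end{itemize}
To cut off a flow means to multiply $\psi$ by a cut-off function. To run it in time $\theta$ means to multiply it by a smooth function $a(t)\in[0,2/\theta]$ of integral one, supported inside an interval of length $\theta$. Fix an even cut-off $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\begin{lemma}\label{l1}
Let $X_t$ be the flow of $b$ in the $(r,z)$ half-plane, and let $N$ be a disc with center $x$ and radius $d\le1$. Suppose that
\[
|\nabla X_t^{-1}|^2+|\nabla^2X_t^{-1}|+r^{-2}\le B(t)\quad\text{on }X_t(N),\ 0\le t\le\theta .
\]
Then $\G(X_\theta x,\theta)$ lies between $\inf_N\G(\cdot,0)$ and $\sup_N\G(\cdot,0)$, up to an error $Cd^{-2}\int_0^\theta B\,dt$.
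\end{lemma}

\noindent{\bf Proof.} The function $\varphi=d^{-2}|X_t^{-1}(\cdot)-x|^2$ is transported by $b$, so $|\cL\varphi|=|\Delta_*\varphi|\le Cd^{-2}B$ on $X_t(N)$. It equals $1$ on the boundary of $X_t(N)$ and $0$ at $X_tx$. Compare $\G$ on this moving domain with $\sup_N\G(\cdot,0)+\varphi+Cd^{-2}\int_0^tB$, and likewise from below. \ef

Only the flow near one trajectory enters Lemma \ref{l1}. We shall never need to know what happens in the regions where a flow is cut off.

\begin{lemma}\label{l2}
Let $\tilde b$ be a time-independent drift supported in $\{|x|\le M\}$, with $\|\tilde b\|_{C^3}\le M$ and $M\ge1$. Let $b=V(t)\tilde b(x/\sigma)$ with $|V(t)|\le V$ act for a time $\theta$. Then
\[
\|\Om_b\|^2\le CM^5V^2\sigma^{-1},\qquad\cD(b)\le CM^5V^2\sigma^{-3}\theta .
\]
In particular a strain with factor $\lambda$, cut off by $\chi(|x|/\sigma)$ and run in time $\theta$, satisfies
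\begin{equation}\label{strain}
\|\Om_b\|^2\le C(\ln\lambda)^2\sigma\theta^{-2},\qquad\cD(b)\le C(\ln\lambda)^2(\sigma\theta)^{-1}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The angular vorticity of $b$ vanishes on the axis. Hence $|\Om_b|\le C\|\nabla^2b\|_{L^\infty}$ and $|\nabla\Om_b|\le C\|\nabla^3b\|_{L^\infty}$. Integrate over the support. For the strain take $V=2\sigma|\ln\lambda|/\theta$. \ef

\begin{lemma}\label{l3}
If $U\ge-\kappa$ and $\G(\cdot,0)\le\kappa r^2/2$ for a constant $\kappa>0$, then $F\le\kappa$.
\end{lemma}

\noindent{\bf Proof.} The Burgers vortex profile $S=2(1-e^{-\kappa r^2/2})$ satisfies $\cL S=(U+\kappa)r\p_rS\ge0$ and $\min\{1,\kappa r^2/2\}\le S\le\kappa r^2$. \ef

Finally, when $b=0$ the heat kernel of $\R^5$ gives
\begin{equation}\label{ker}
\G(r,z,t)=\int_\R\!\int_0^\infty\! p_t(r,r')\frac{e^{-(z-z')^2/4t}}{\sqrt{4\pi t}}\G(r',z',0)\,dr'dz',\quad p_t=\frac r{2t}e^{-\frac{r^2+r'^2}{4t}}I_1\Big(\frac{rr'}{2t}\Big).
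\end{equation}
Here $I_1$ is the modified Bessel function. The kernel $p_t$ is smooth and positive, $\int p_t\,dr'\le1$, and $p_t(r,r')\le Cr'e^{-r'^2/16}$ for $r,t\in[1,2]$.

\section{Proof of Theorem \ref{t2}}

Set
\[
\ell=R^5,\qquad\Lambda=R^{14},\qquad H=R^{32},\qquad g(r)=\frac R{r^2}+\frac{r^2}{R^2}.
\]
The function $g$ measures our errors. It satisfies $g\ge2R^{-1/2}$ everywhere and $g\ge1$ outside $(R^{1/2},R)$. The drift is built in four consecutive steps, and in each of them we restart the clock at $0$.

\medskip\noindent{\bf Step one: shrinking the pattern.}
Let $\sigma(t)$ decrease from $\sigma_0$ to $R$ with speed $R^5$, except on two end intervals of length $R^{-5}$ on which the speed goes smoothly to zero. Put $\kappa=-2\sigma'/\sigma\ge0$ and
\[
\psi=\tfrac12\kappa r^2z\;\chi\Big(\frac{|x|}{2(\sigma+H)}\Big).
\]
Since $\kappa\le2R^5/\sigma$, the bounds in the proof of Lemma \ref{l2} give
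\[
\|\Om_b\|^2\le C\kappa^2(\sigma+H)\le CR^{40},\qquad\cD(b)\le\frac CH\int\kappa^2dt\le\frac{CR^4}H .
\]

Work on the moving domain $R^{-1/2}\sigma\le r\le\sigma$, $|z|\le\sigma+H$, where $b$ is a pure strain. There $\rho=Rr/\sigma$ is constant along trajectories, and $z^2/(\sigma+H)^2$ is nondecreasing along them. Also $|\Delta_*f(\rho)|+|\Delta_*g(\rho)|\le CR^5\sigma^{-2}$. By \eqref{pat} and the maximum principle,
\[
|\G-f(\rho)|\le g(\rho)+\frac{z^2}{(\sigma+H)^2}+CR^5\int_0^t\sigma^{-2},
\]
because the right side is at least $1$ on the lateral boundary. As $\int\sigma^{-2}dt\le CR^{-6}$, at the end of this step
\begin{equation}\label{s1}
|\G-f(r)|\le2g(r)+z^2/H^2\qquad\text{for }R^{1/2}\le r\le R,\ |z|\le H .
\end{equation}

\medskip\noindent{\bf Step two: one axial wave.}
Let $W(z)=\chi(z/\ell)\sin(z/R)$. Let $\alpha(t)$ be a fixed smooth nondecreasing function, equal to $0$ on $[0,1]$ and to $1$ near $t=2$. For $0\le t\le2$ take
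\[
\psi=\tfrac12\alpha'(t)\,r^2W(z)\chi(r/R).
\]
Then $|\nabla^jb|\le CR^{-j}$ for $j\le3$, and the support has radius $2R$ and length $4\ell$. Hence
\begin{equation}\label{pulse}
\|\Om_b\|^2\le C\ell R^{-2},\qquad\cD(b)\le C\ell R^{-4}=CR .
\end{equation}
For $r\le R$ we have $b_r=-\frac12\alpha'rW'$ and $b_z=\alpha'W$.

Let $f_t=e^{t\p_s^2}f$ be the solution of the one-dimensional heat equation, and put
\[
G=f_t(r)+\tfrac12\alpha(t)\,rW'(z)f_t'(r).
\]
Consider the domain in \eqref{s1}. For $t\le1$ we have $|\cL G|=|f_t'|/r\le Ct^{-1/2}R^{-1/2}$. For $t\ge1$ the derivatives of $f_t$ are bounded. The term $\frac12\alpha'rW'f_t'$ cancels $b_rf_t'$, and what remains is
\[
|\cL G|\le C\Big(\frac1r+\frac1R+\frac{r^2}{R^2}\Big)\le Cg(r).
\]
Moreover $|\cL g|\le Cg/R$ and $|\cL(z^2/H^2)|\le C/H$. Therefore a constant multiple of
\[
e^t\big(g(r)+z^2/H^2\big)+t^{1/2}R^{-1/2}
\]
is a barrier for $\pm(\G-G)$. At $t=2$ we obtain
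\begin{equation}\label{s2}
\big|\G-f_2(r)-\tfrac12rW'(z)f_2'(r)\big|\le Cg(r)\qquad\text{for }R^{1/2}\le r\le R,\ |z|\le R^7 .
\end{equation}

\medskip\noindent{\bf Step three: removing the tilt and separating the shells.}
Let $\mathcal K$ be the set of integers $k$ with $R^{4/5}\le2^k\le R^{9/10}$. It has at least $c\ln R$ elements. Let $\chi_k$ be a cut-off with bounded derivatives, supported in $[2^k,2^{k+1}]$ and equal to $1$ on $[2^k+1,2^{k+1}-1]$. Put
\[
z_k=10k\ell,\qquad s(r)=\sum_{k\in\mathcal K}(Rr+z_k)\chi_k(r),\qquad\Lambda_k=(R/2^k)^{2/3}.
\]
Then $\|s\|_{C^4}\le R^6$. With $\theta=R^{-31}$ we make four moves.
\begin{enumerate}
\item Run the strain with factor $\Lambda$, cut off by $\chi(|x|/H)$, in time $\theta$.
\item Run the axial shear $z\mapsto z+\Lambda^{-1}s(r/\sqrt\Lambda)$, with $\psi=0$ on the axis and cut off by $\chi(|x|/(2R\sqrt\Lambda))$, in time $\theta$.
\item Run the strain with factor $\Lambda^{-1}$, cut off by $\chi(|x|/H)$, in time $\theta$.
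\item For all $k\in\mathcal K$ at once, run the strain with factor $\Lambda_k$ centered at $z_ke_z$, cut off by $\chi(|x-z_ke_z|/\ell)$, in time $R^{-5}$. These flows have disjoint supports.
\end{enumerate}
By \eqref{strain}, moves 1 and 3 have $\cD\le C(\ln R)^2/R$ and $\|\Om_b\|^2\le C(\ln R)^2R^{94}$. Move 4 has $\cD\le C(\ln R)^3$ and $\|\Om_b\|^2\le R^{16}$. For move 2 apply Lemma \ref{l2} with $\sigma=\sqrt\Lambda=R^7$, $V=2R^6/(\Lambda\theta)=2R^{23}$ and $M=CR$. This gives $\cD\le C/R$ and $\|\Om_b\|^2\le CR^{44}$. After these moves we set $b=0$. In all three steps $|\nabla b|\le R^{32}$, so \eqref{cost} holds. The time used so far is less than $\sigma_0/2$.

Let $\mathcal B$ be the set of $r$ within distance $2$ of some $2^k$ or $2^{k+1}$, $k\in\mathcal K$. Fix $k\in\mathcal K$, and a point $(r,z)$ with
\[
2R^{1/2}\le r\le R/2,\qquad r\notin\mathcal B,\qquad|z-z_k|\le\ell/2 .
\]
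Let $N$ be the disc of radius $d=1/R$ about $(r,z-s(r))$. During the four moves, $N$ stays in the regions where the cut-offs equal $1$. Its center is carried to $(r,z)$ by moves 1--3, and then to $(\Lambda_k^{1/2}r,\ z_k+(z-z_k)/\Lambda_k)$. On $N$ the function $s$ is affine, with slope $0$ or $R$. So Lemma \ref{l1} applies with $B=C\Lambda^2$ during moves 1--3 and $B=CR^2$ during move 4. The error is at most
\[
CR^2(\Lambda^2\theta+R^{-3})=C/R .
\]
The function compared with $\G$ in \eqref{s2} has a bounded gradient. Hence the final value of $\G$ at the image point is
\[
f_2(r)+\tfrac12rW'(z-s(r))f_2'(r)+O(g(r)).
\]
If $r\notin[2^k,2^{k+1}]$, then $|z-s(r)|>2\ell$ and the middle term vanishes. If $r\in[2^k,2^{k+1}]$, then
\[
W'(z-s(r))=R^{-1}\cos\big((z-z_k)/R-r\big).
\]

\medskip\noindent{\bf Step four: the lower bound.}
Fix $k\in\mathcal K$. Move the origin to $z_ke_z$, and rescale so that the unit of length is
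\[
\rho_k=2^k\Lambda_k^{1/2}=R/\Lambda_k,\qquad\rho_k^3=4^kR .
\]
Put $m=2^{k-1}/R$ and $Z=R^4/2$. In the new variables Step three says that, for $|z|\le Z$ and all $r>0$,
\begin{equation}\label{s3}
\G(r,z,0)=f_2(2^kr)+m\,r\,\mathbf 1_{[1,2]}(r)f_2'(2^kr)\cos(z-2^kr)+\mathcal E,
\end{equation}
where $|\mathcal E|\le C\min\{1,g(2^kr)\}+C\mathbf 1_{\mathcal B}(2^kr)$. For the radii that we did not follow, this bound is trivial.

Insert \eqref{s3} in \eqref{ker}, for $r,t\in[1,2]$ and $|z|\le Z/2$. The remaining time is enough for this, since $\rho_k\le R$. The term $\mathcal E$ and the data in $|z'|>Z$ contribute at most
\[
C\big(4^{-k}R\ln R+m^2+2^{-k}\ln R+e^{-cZ^2}\big)=o(\ve m).
\]
Here $o(\cdot)$ refers to $R\to\infty$, uniformly in $k$ and $\ve$, and we used $\frac12R^{-1/5}\le m\le R^{-1/10}$ and $\ve\ge(\ln R)^{-1}$. Next, the periodic function $f_2'(s)e^{-is}$ has mean
\[
\beta=\frac{ie^{-2}}{2\pi}\int_0^{2\pi}f(s)e^{-is}ds,\qquad c\ve\le|\beta|\le\ve .
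\]
An integration by parts shows that replacing it by its mean changes the integral \eqref{ker} by $O(m2^{-k})$. Thus, with $\vartheta=\arg\beta$,
\[
\G=\bar\G(r,t)+m|\beta|\,Y(r,t)\cos(z+\vartheta)+o(\ve m),
\]
where
\[
\bar\G=\int_0^\infty p_t(r,r')f_2(2^kr')\,dr'\in[c\ve,\ve],\qquad Y=e^{-t}\int_1^2p_t(r,r')\,r'dr'\in[c,C].
\]
Consequently
\begin{equation}\label{sq}
\G^2=\bar\G^2+2m|\beta|\,\bar\G Y\cos(z+\vartheta)+o(\ve^2m).
\end{equation}

Fix a nonzero smooth $\phi(r,t)\ge0$ supported in $(1,2)^2$, and put $\Phi=\phi(r,t)\chi(4z/Z)\cos(z+\vartheta)$. Test \eqref{O} with $\p_z\Phi$. Since $b=0$, and $\Delta_*$ is the adjoint of $\Delta_5$ off the axis,
\begin{equation}\label{test}
\iint\p_z\Om\,(\p_t+\Delta_*)\Phi\,dxdt=-\iint r^{-4}\G^2\,\p_z^2\Phi\,dxdt .
\end{equation}
The term $\bar\G^2$ does not depend on $z$ and drops out. Since $-\p_z^2\Phi=\Phi+O(1/Z)$, formula \eqref{sq} shows that the right side is at least $c\ve^2mZ$. By the Cauchy-Schwarz inequality,
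\[
\iint_{\operatorname{supp}\Phi}|\p_z\Om|^2dxdt\ge c\,\ve^4m^2Z .
\]
Moving $\p_z$ onto $\Phi$ in \eqref{test} gives the same lower bound for $\sup_t\|\Om\|^2$. In the original variables both bounds are multiplied by $\rho_k^{-3}$, and
\[
m^2Z\rho_k^{-3}=R/8
\]
for every $k$. The supports of the test functions are disjoint. Summing over $k\in\mathcal K$ proves \eqref{gain}. \ef

\section{Proof of Theorem \ref{t1}}

Let $\eta=c_1\mu$ and $A=C_1(\eta\gamma)^{-1/4}$, where the small constant $c_1$ and the large constant $C_1$ are absolute and will be fixed below. For $n\ge n_0$ put
\[
\delta_n=2^{-n},\qquad R_n=2^{\eta n},\qquad\ve_n=An^{-1/4},\qquad Q_n=\{r\le\delta_n,\ |z|\le\delta_n\}.
\]
The integer $n_0$ is large, depending on $\ve_0,\gamma,\mu$. The exponent $1/4$ is chosen so that
\begin{equation}\label{key}
\ve_n^4\ln R_n=A^4\eta\ln2
\end{equation}
does not depend on $n$. The initial circulation is
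\[
\G(\cdot,0)=\ve_{n_0}(r/\delta_{n_0})^2\chi(r/\delta_{n_0})\chi(z/\delta_{n_0}).
\]
By the maximum principle, $0\le\G\le4\ve_{n_0}\le\min\{1,\ve_0\}$ at all times.

The drift acts in stages $[t_n,t_{n+1}]$, with $t_{n_0}=0$. We shall maintain a core in almost rigid rotation:
\begin{equation}\label{core}
\Big|\frac{\delta_n^2\,\G(\cdot,t_n)}{\ve_nr^2}-1\Big|\le\sum_{n_0\le i<n}i^{-2}\le\frac1{20}\qquad\text{on }Q_n .
\end{equation}
This is clear for $n=n_0$.

\medskip\noindent{\bf Step one: one stage.}
Assume \eqref{core}. Rescale so that $\delta_n=1$, and write $R=R_n$, $\ve=\ve_n$. The stage has four parts. The first three use drifts supported in
\[
\mathcal W=\{r\le0.9,\ 0.6\le z\le0.9\}.
\]
The drift itself does not depend on $\G$.

(a) \emph{Smoothing.} Let $b=0$ for a time $R^{-2}$. By interior estimates, we then have $|\nabla\G|\le CR$ and $|\nabla^2\G|\le CR^2$ for $r\ge\frac14$. We check in Step two that also
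\begin{equation}\label{W}
0.9\le\G/(\ve r^2)\le1.1\qquad\text{on }\mathcal W .
\end{equation}
At this moment define
\[
f(s)=\G\big(\varrho(s),\tfrac34\big),\qquad\varrho(s)^2=\tfrac18(2+\cos s).
\]
Then $f$ satisfies \eqref{f}. Indeed, by \eqref{W} the mean of $f\cos s$ is at least $\frac\ve8(\frac12-\frac{0.4}\pi)>\frac\ve{25}$, and the other two conditions are immediate.

(b) \emph{Writing the pattern.} On the curve $(\varrho(s),\frac34+R^{-3}s)$, $1\le s\le2R$, we have $\G=f(s)+O(1/R)$. This curve is a graph over $z$, so a radial shear moves its point with parameter $s$ to the radius $s/(4R)$. Next, the axial shear $z\mapsto z-4R^{-2}r$ moves the curve into the plane $z=\frac34$. Finally, put $\sigma_*=R^{-101}$ and apply the strain with factor $(4\sigma_*)^2$ centered at $\frac34e_z$. The point with parameter $s$ is now at the radius $s\sigma_*/R$.

Cut off these three flows inside $\mathcal W$, leaving them unchanged on $\{r\le0.7,\ |z-\frac34|\le0.1\}$. The two shears are in addition cut off in $r\le1/(8R)$, so that they vanish near the axis.

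Take a point with $\sigma_*/R\le r\le2\sigma_*$ and $|z-\frac34|\le\frac1{15}$. Before the strain it was within $R^{-200}$ of the plane $z=\frac34$. The two shears have Lipschitz constants at most $R^{10}$ near the curve. So the point started within $R^{-2}$ of the point of the curve with $s=Rr/\sigma_*$. In Lemma \ref{l1} we can take $d^{-1}$ and $B$ equal to fixed powers of $R$. If the three flows are run in time $R^{-C}$, with $C$ large, we obtain
\begin{equation}\label{tube}
|\G-f(Rr/\sigma_*)|\le C/R\qquad\text{for }\sigma_*/R\le r\le2\sigma_*,\ |z-\tfrac34|\le\tfrac1{15}.
\end{equation}

(c) \emph{Using the pattern.} Let $K=\lceil R^{100}\rceil$. Choose $K$ points of the axis in $|z-\frac34|\le\frac1{20}$, at mutual distances at least $20\sigma_*$. Let $h=R^{-M}$, where $M\ge500$ is an absolute constant fixed below. Around each point in turn, apply the drift of Theorem \ref{t2}, with unit of length $h$ and $\sigma_0=\sigma_*/h$. Each application is supported within distance $8\sigma_*$ of its point, and lasts a time $\sigma_*h$.

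The drift vanishes near the points that are still waiting. There Lemma \ref{l1}, with $d=\sigma_*R^{-5}$ and $B=C(R/\sigma_*)^2$, shows that the error in \eqref{tube} grows by at most
\[
C/R+CK\sigma_*h\,R^{12}\sigma_*^{-4}\le C/R
\]
on the set that occurs in \eqref{pat}. So \eqref{pat} holds at the start of each of the $K$ applications.

(d) \emph{Contracting the core.} Put $\lambda_n=4\ve_{n+1}/\ve_n$. Run the strain with factor $\lambda_n^{-1}$, centered at the origin, in time $R^{-2}$. Leave it unchanged on $\{r^2\le1-\frac1{10n},\ |z|\le0.8\}$, and cut it off inside
\[
Q'=\{r^2\le1-\tfrac1{20n},\ |z|\le0.9\}.
\]

In parts (b) and (d), the quantities $|\nabla b|$, $\|\Om_b\|^2$ and $\cD(b)$ are bounded by a fixed power of $R$ that does not involve $h$. Fix $M\ge500$ so that this power is at most $h^{-1}$. Then $|\nabla b|\le R^{100+2M}$ during the whole stage. Fix $c_1=1/(400+8M)$.

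We return to the original variables. During stage $n$ the drift is supported in $Q_n$, and
\begin{equation}\label{size}
t_{n+1}-t_n\le3\delta_n^2R_n^{-2},\qquad|\nabla b|\le\delta_n^{-2-\mu/2}.
\end{equation}
So $T=\lim t_n$ is finite, and \eqref{a3} holds if $n_0$ is large. Lemma \ref{l3} gives
\begin{equation}\label{Fb}
0\le F\le\delta_n^{-2-\mu}\qquad\text{on }\R^3\times[0,t_{n+1}].
\end{equation}

\medskip\noindent{\bf Step two: the core survives.}
Take again $\delta_n=1$, and $t_n=0$. Let $\lambda(t)=1$ before part (d). During part (d) let $\lambda(t)^{-1}$ be the factor of the strain performed so far, so that $\lambda$ increases to $\lambda_n$. On the domain
\[
\lambda r^2\le1-\tfrac1{10n},\qquad|z|\le0.55,
\]
the drift is $\frac{\lambda'}\lambda(-\frac r2e_r+ze_z)$. By \eqref{F}, the function $q=F/(\ve\lambda)$ solves $\p_tq+b\cdot\nabla q=\Delta_5q$ there. By \eqref{Fb}, $|q-1|\le2^n$ everywhere. Along trajectories $\lambda r^2$ is constant and $z^2$ is nondecreasing. Hence
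\[
2^ne^{Cn^6t}\Big[\exp\Big(n^3\big(\lambda r^2-1+\tfrac1{10n}\big)\Big)+\exp\Big(n^3\big(z^2-0.55^2\big)\Big)\Big]
\]
is a supersolution of the same equation, and it is at least $2^n$ on the lateral boundary of the domain in $\R^5$.

At the end of the stage, on $Q_{n+1}$, we have $|z|\le\frac12$ and $\lambda r^2\le\ve_{n+1}/\ve_n\le1-\frac1{5n}$. Since $t\le3R_n^{-2}$, the supersolution is at most $C2^ne^{-n^2/10}\le n^{-2}$ there. The maximum principle gives \eqref{core} for $n+1$.

The same barrier on $Q_n$, with $\lambda=1$ and with $1$ in place of $1-\frac1{10n}$ and of $0.55$, proves \eqref{W}. This completes the induction.

\medskip\noindent{\bf Step three: the modulus of continuity.}
We claim that
\begin{align}
\G&\le2\ve_n&&\text{on }Q_{n+1}\times[t_n,T),\label{m1}\\
F&\le C\delta_n^{-2-\mu}&&\text{on }(\R^3\setminus Q_n)\times[0,T).\label{m2}
\end{align}

For \eqref{m1}, note that after time $t_n$ the drift is supported in $\delta_nQ'$, which contains $Q_{n+1}$. Take a smooth $\varphi\ge0$ which vanishes on $\delta_nQ'$, equals $1$ outside $Q_n$, and satisfies $|\Delta_*\varphi|\le Cn^2\delta_n^{-2}$. Then $b\cdot\nabla\varphi=0$, and by \eqref{core}
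\[
\G\le1.05\,\ve_n+\varphi+Cn^2\delta_n^{-2}(t-t_n).
\]
By \eqref{size} the last term is at most $Cn^2R_n^{-2}$, and \eqref{m1} follows.

For $t\le t_{n+1}$, \eqref{m2} is contained in \eqref{Fb}. After that time $b=0$ within distance $\delta_n/2$ of any point outside $Q_n$. There $(F-\delta_n^{-2-\mu})_+$, extended by zero to $t<t_{n+1}$, is a subsolution of the heat equation in $\R^5$. It is bounded by $r^{-2}$, whose average over any five-dimensional ball of radius $\delta_n/2$ is at most $C\delta_n^{-2}$. The mean value inequality gives \eqref{m2}.

Now take $x$ with $0<r\le\frac12$, and let $n\ge n_0$ be the least index with $x\notin Q_n$. If $r\le\delta_n^2$, then \eqref{m2} gives $\G\le C\delta_n^{-3}r^2\le Cr^{1/2}$. If $r>\delta_n^2$, then $|\ln r|\le2n$, and it suffices to show that $\G(x,t)\le C\ve_n$. For $n\le2n_0$ this follows from $\G\le4\ve_{n_0}$. For $n>2n_0$ put $i=\lceil n/2\rceil$, so that $x\in Q_{n-1}\subset Q_{i+1}$. If $t\ge t_i$, then $\G\le2\ve_i\le C\ve_n$ by \eqref{m1}. If $t\le t_i$, then $\G\le\delta_i^{-3}\delta_{n-1}^2\le C2^{-n/2}$ by \eqref{Fb}. In all cases $\G\le CA|\ln r|^{-1/4}$, which is \eqref{a1}.

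\medskip\noindent{\bf Step four: the drift is dominated by $\Om$.}
Let $S_n=KRh^{-3}\delta_n^{-3}$, with the parameters of stage $n$. By the choice of $c_1$ we have $2\le S_{n+1}/S_n\le20$. By \eqref{cost}, scaling and the choice of $M$, during stage $n$
\[
\sup_t\|\Om_b\|^2+\cD(b)\le CS_n .
\]
For the supremum we used that the $K$ applications of Theorem \ref{t2} take place one after another, and that $R^{100}\le K$. It follows that $E(\Om_b;t_{n+1})\le CS_n$.

For any choice of $\Om(\cdot,0)$, \eqref{gain} and \eqref{key} give
\[
\int_{t_n}^{t_{n+1}}\|\p_z\Om\|^2dt\ge cA^4\eta\,S_n=cC_1^4\gamma^{-1}S_n .
\]
So for $n>n_0$ and $t\in[t_n,t_{n+1}]$,
\[
E(\Om_b;t)\le CS_n\le20CS_{n-1}\le\gamma\int_{t_{n-1}}^{t_n}\|\p_z\Om\|^2ds,
\]
provided the absolute constant $C_1$ is large enough.

It remains to treat the first stage. It begins with an interval on which $b=0$. Take the meridional part of $v(0)$ to be a large multiple of a fixed nonzero drift. Equation \eqref{O} is linear in $\Om$, and $b$ and $\G$ do not depend on this choice. So we can make $\gamma\int\|\p_z\Om\|^2$ over that first interval larger than $E(\Om_b;t_{n_0+1})$. This proves \eqref{a2}.

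The second bound in \eqref{gain} shows that $\|\Om\|^2\ge c\ve_n^4\delta_n^{-3}$ at some time of stage $n$. By \eqref{core}, $\|v_\theta(t_n)\|_{L^\infty}\ge0.9\,\ve_n/\delta_n$. Both lower bounds tend to infinity.

\medskip\noindent{\bf Step five: the energy class.}
In this step constants may depend on the solution. By \eqref{size}, in stage $n$ both $\|b\|^2$ and $\int\|\nabla b\|^2dt$ are at most $C\delta_n^{1-\mu}$. So $b$ is in the energy class. Since $\G\le1$,
\[
\frac12\frac d{dt}\|v_\theta\|^2+\|\nabla v_\theta\|^2+\|F\|^2=-\int U\G F\,dx\le\frac12\|U\|^2+\frac12\|F\|^2 .
\]
Thus $v_\theta e_\theta$ is in the energy class, and $F\in L^2(\R^3\times(0,T))$.

By \eqref{Fb} and \eqref{m2}, in stage $n$ we have $F\le C+C(|x|+\delta_n)^{-2-\mu}$. Together with $r^2F\le1$, this gives
\[
\|F^2\|^2\le C\|F\|^2+C\delta_n^{-5-4\mu},\qquad\|rF^2\|^2\le C\|F\|^2+C\delta_n^{-3-3\mu}.
\]
Let $u$ be the meridional part of $v$. The equations for $\Om$, for $\omega_\theta=r\Om$ and for $u$ yield
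\[
\frac d{dt}\|\Om\|^2\le\|F^2\|^2,\quad
\frac d{dt}\|\omega_\theta\|^2\le2\|r^2U\|_{L^\infty}\|\Om\|^2+\|rF^2\|^2,\quad
\frac d{dt}\|u\|\le\|b\|_{L^\infty}\|\omega_\theta\|+\|rF^2\| .
\]
Stage $n$ lasts less than $\delta_n^2$, and during it $|r^2U|\le\delta_n^{-\mu}$ and $|b|\le C\delta_n^{-1-\mu}$. Summing over the stages, we find in turn that
\[
\|\Om\|^2\le C\delta_n^{-3-4\mu},\qquad\|\omega_\theta\|^2\le C\delta_n^{-1-5\mu}\qquad\text{in stage }n .
\]
Since $\mu\le\frac1{10}$,
\[
\int_0^T\|\nabla u\|^2dt=\int_0^T\|\omega_\theta\|^2dt\le C\sum_n\delta_n^{1-5\mu}<\infty,\qquad\sup_t\|u\|\le C+C\sum_n\delta_n^{(1-7\mu)/2}<\infty .
\]
So $(v,b)$ is a relaxed solution, and Theorem \ref{t1} is proved. \ef

\end{document}
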